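# Exact Reconstruction of Random Point Configurations from Any Highly Connected Set of Distances

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Euclidean distance geometry problem asks for the positions of $n$ points in $\mathbb R^r$, given some of their pairwise distances. Nuclear norm minimization is known to solve it when the observed pairs are sampled uniformly at random, or when they form many overlapping cliques. In this paper, the observed pairs are arbitrary and the points are random. The main result shows that if the points are drawn independently from a distribution with coherence $\nu$, and the graph of observed pairs is $C\nu^{20}\log^4 n$-connected, then with high probability the true Gram matrix is the only feasible point of the program. No expansion, regularity or local structure is assumed. An error bound turns this into a polynomial time reconstruction algorithm. We also show that connectivity of order $\log n$ is necessary, so the result is optimal up to the power of the logarithm.

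## I. Introduction

In sensor network localization and in molecular conformation, one measures the distances between some pairs of objects and wants their positions. This is the Euclidean distance geometry (EDG) problem. The measured pairs are usually dictated by the network or the experiment. It is therefore important to know which sets of pairs allow efficient reconstruction.

Let $p_1,\dots,p_n\in\mathbb R^r$, and let $M$ be their Gram matrix after centering. With $w_{ij}=(e_i-e_j)(e_i-e_j)^T$, the squared distances are $D_{ij}=\langle M,w_{ij}\rangle$. They are observed on the edge set $\Omega$ of a graph $G$ with vertices $1,\dots,n$. Tasissa and Lai [1] studied the program
$$\underset{X\in\mathbb S_+}{\text{minimize}}\quad\|X\|_*\qquad\text{subject to}\quad\langle X,w_{ij}\rangle=D_{ij},\quad ij\in\Omega,\tag{1}$$
where $\mathbb S_+=\{X\succeq0:X\mathbf 1=0\}$. They proved that it recovers an incoherent $M$ from $O(nr\log^2n)$ uniformly random pairs, and they pointed out that experimental data are not uniform. The task of this paper is to analyze (1) when nothing is known about $G$ except its vertex connectivity.

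*a) Related Work:* The later nonconvex methods [2], [3] also assume uniform sampling, as do the recent optimal bounds for entrywise matrix completion [4], [5]. Semidefinite programming is known to be exact on trilateration graphs [6] and random geometric graphs [7], whose local structure allows points to be attached one after another. Guarantees for matrix completion with other patterns require a very small second eigenvalue [8], a uniformly random subpattern [9], or a specially constructed graph [10].

Rigidity theory treats general graphs. Villányi [11] proved that every $r(r+1)$-connected graph determines a generic configuration in $\mathbb R^r$, which settled a conjecture of Lovász and Yemini. His theorem does not find the configuration, and that task is NP-hard in general [12]. The feasible set of (1) is a single point exactly when the configuration is determined among configurations of all dimensions. This property is called *universal rigidity*. Connelly, Gortler and Theran [13] showed that every generically globally rigid graph is universally rigid on some open set of configurations, with no lower bound on the measure of that set. The set need not be dense, even for complete bipartite graphs [14]. We show that under polylogarithmic connectivity its probability is close to one.

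*b) Main Challenges:* A highly connected graph may have no triangles, a vanishing spectral gap and very unequal degrees. The sampling operator is then far from the identity. In addition, all edges at a vertex share the same random point, so the independent batches of samples used by the golfing scheme in [1] are not available.

We show instead that a highly connected graph that is not complete contains a substructure which determines at least one new distance, and we iterate. Several ingredients have antecedents. Adding determined pairs and deleting vertices whose neighbors form a clique is the strategy of [11]. Passing to an expanding subgraph goes back to Komlós and Szemerédi [15]. Our uniform lower bound follows Mendelson's small ball method [16]. The projection of Gaussian noise in its proof is modeled on the variance bound for Eulerian sparsifiers in [17]. The quadratic form $Q$ below appears in [7] and in the theory of affine rigidity [18].

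*c) Major Contributions:*

1. For every graph of polylogarithmic connectivity, (1) recovers a random configuration with high probability (Theorem 1). Such graphs need only $O(n\log^4n)$ edges. The conclusion also holds for arbitrary bounded configurations after a Gaussian perturbation (Corollary 1).
2. The recovery is stable enough to be carried out in polynomial time (Theorem 3 and Corollary 2). To our knowledge, this is the first algorithmic counterpart of Villányi's theorem for sparse graphs.
3. The program fails on some graphs of connectivity $c\log n$ (Theorem 4).

Section II sets up the model. Section III proves the main result and its noisy version. Section IV gives the algorithm and Section V the lower bound.

*d) Notation:* The letters $C,c$ denote positive constants, which are absolute unless stated otherwise.

| Symbol | Meaning | Symbol | Meaning |
|---|---|---|---|
| $d$ | $r+1$ | $\lVert x\rVert$ | Euclidean norm |
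| $\lVert X\rVert_F$ | Frobenius norm | $\lVert X\rVert$ | Operator norm |
| $U_B$ | Rows of $U$ indexed by $B$ | $E_{BB'}$ | Block of $E$ indexed by $B\times B'$ |

## II. Conic Formulation

*a) Coherence:* Let $\mu$ be a probability measure on $\mathbb R^r$ with mean $\bar p$ and covariance $\Sigma\succ0$. To a point $p$ we associate the vector $u=(1,\Sigma^{-1/2}(p-\bar p))\in\mathbb R^d$. If $p\sim\mu$, then $\mathbb E\,uu^T=I$.

**Definition 1.** The measure $\mu$ has *coherence* $\nu$ if it gives zero mass to every hyperplane and
$$\|u\|^2\le\nu\ \text{ almost surely},\qquad\mathbb E\,|u^TSu|\ge\|S\|_F/\nu\ \text{ for every symmetric }S.\tag{2}$$

**Remark 1.** The second inequality says that $\mu$ is not concentrated near a quadric. The definition is affine invariant, and $\nu\ge d$. By compactness, every density with bounded support has finite coherence. For the uniform distribution on a box, expanding the square gives $\mathbb E(u^TSu)^2\ge c\|S\|_F^2/r$. Since $\|u\|^2\le1+3r$, it follows that $\nu=O(r^2)$.

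*b) Sampling Model:* The graph $G$ is fixed, and the points are drawn independently from $\mu$. Let $U\in\mathbb R^{n\times d}$ have rows $u_i^T$. Almost surely any $d$ rows are linearly independent, and we assume this throughout. A graph is *$K$-connected* if it has more than $K$ vertices and stays connected after any $K-1$ vertices are deleted.

*c) Admissible matrices:* A symmetric matrix $E$ is *admissible* if it has zero diagonal and $b^TEb\ge0$ whenever $U^Tb=0$. Principal submatrices of $E$ are admissible for the corresponding rows of $U$.

Let $X\in\mathbb S_+$ be the Gram matrix of points $z_i$, and put $E_{ij}=-\frac12\langle X-M,w_{ij}\rangle$. If $U^Tb=0$, then $b^TEb=\|\sum_ib_iz_i\|^2$, so $E$ is admissible. Moreover $X-M=JEJ$, where $J=I-\mathbf 1\mathbf 1^T/n$. It thus suffices to show that an admissible matrix that vanishes on $\Omega$ is zero.

Every admissible matrix has the form
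$$E=UA^T+AU^T+WW^T.\tag{3}$$
Indeed, if $P$ is the orthogonal projection onto the range of $U$, take $WW^T=(I-P)E(I-P)$ and $A=(I-P/2)EU(U^TU)^{-1}$.

**Lemma 1.** *If $|B|\ge d$ and $E_{BB}=0$, then the columns of $A$, $W$ and $E$, restricted to $B$, lie in the range of $U_B$.*

*Proof.* Let $P'$ project onto the orthogonal complement of that range. Then
$$P'E_{BB}P'=(P'W_B)(P'W_B)^T,\qquad P'E_{BB}=P'A_BU_B^T+P'W_BW_B^T.\tag{4}$$
Hence $P'W_B=0$ and $P'A_B=0$. The claim for $E$ follows from (3). ∎

## III. Proof of Main Result

**Theorem 1.** *Let $\mu$ have coherence $\nu$, let $\beta\ge1$, and let $G$ be any $K$-connected graph on $n\ge3$ vertices with*
$$K\ge C\beta^2\nu^{20}\log^4n.$$
*With probability at least $1-n^{-\beta}$, the only admissible matrix vanishing on $\Omega$ is zero. In particular, $M$ is the only feasible point of (1).*

**Corollary 1.** *Fix $\mu$ with finite coherence and $\alpha\in(0,1]$. Suppose that the points are independent and that the law of each is at least $\alpha\mu$. If $G$ is $C_{\mu,\alpha}\log^4n$-connected, then $M$ is the only feasible point of (1) with probability tending to one.*

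The corollary covers independent samples from any density. It also covers points chosen arbitrarily in a fixed ball, with knowledge of $G$, and then perturbed by independent Gaussians of fixed variance.

The proof has an analytic part and a combinatorial part. The analytic part is Theorem 2. It gives conditions under which one random test on each of several blocks detects every nonzero matrix of the form (3).

Fix a matrix $\bar U\in\mathbb R^{q\times d}$, a nonzero subspace $\mathbb V$ complementary to its range, and sets $I_1,\dots,I_m$ covering $\{1,\dots,q\}$. A subscript $v$ denotes restriction to the rows in $I_v$, and to both rows and columns in the case of a symmetric $q\times q$ matrix. Let $P_v$ be the orthogonal projection onto the range of $\bar U_v$, and put
$$Q(x)=\sum_v\|(I-P_v)x_v\|^2.$$
For a matrix, $Q$ is summed over the columns. We assume the following.

- **(C1)** For some $\gamma>0$, $\gamma I\preceq\bar U_v^T\bar U_v\preceq\kappa\gamma I$ for all $v$.
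- **(C2)** $|I_v|\,x(k)^2\le\tau Q(x)$ for all $x\in\mathbb V$, all $v$ and all $k\in I_v$.
- **(C3)** For each $x\in\mathbb V$ there are $g_1,\dots,g_q\in\mathbb R^d$ with
$$\sum_v\frac1{|I_v|}\sum_{k\in I_v}\|x_v-\bar U_vg_k\|^2\le\lambda Q(x).$$

**Theorem 2.** *Assume (C1)–(C3). Let $\mathbb K$ be a cone of matrices $E=\bar UA^T+A\bar U^T+WW^T$ satisfying*
$$\operatorname{Tr}\big((I-P_v)E_v\big)\le\sqrt d\,\|E_v\|_F\quad\text{for all }v.\tag{5}$$
*Let $\psi_1,\dots,\psi_m$ be independent random functions that are positively homogeneous and $1$-Lipschitz in the Frobenius norm. Suppose that $\mathbb E\psi_v(E_v)\ge\theta\|E_v\|_F$ for all $E\in\mathbb K$. Put $\sigma^2=(\kappa^3d^2+\lambda d)\tau$.*

*If $\ell\ge\log(m+q)$ and $\sigma^2\ell\le c\theta^2$, then with probability at least $1-e^{-\ell}$,*
$$\sum_v\psi_v(E_v)\ge\frac\theta2\sum_v\|E_v\|_F\qquad\text{for all }E\in\mathbb K.$$

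### A. Proof of Theorem 2

Rescale so that $\gamma=1$. Let $\mathbb H$ be the Euclidean space of tuples $b=(b_v)$ of symmetric matrices, with $|b|^2=\sum_v\|b_v\|_F^2$. For a symmetric matrix $E$, write $[E]=(E_v)_v\in\mathbb H$. Let $\mathbb T\subset\mathbb H$ be the subspace of all $[\bar UA^T+A\bar U^T]$, and let $\Pi$ be the orthogonal projection onto it.

By (C2), $Q$ is positive definite on $\mathbb V$. Let $\{x^a\}$ be a $Q$-orthonormal basis of $\mathbb V$. Then
$$\sum_ax^a(k)^2\le\tau/|I_v|\qquad(k\in I_v).\tag{6}$$
Also $m\tau\ge1$, because $Q(x)\le\sum_v\|x_v\|^2\le m\tau Q(x)$ on $\mathbb V$.

*Step 1: the component in $\mathbb T$.* An element of $\mathbb T$ can be written as $[T]$ with $T=\bar US\bar U^T+\bar UA^T+A\bar U^T$, where $S$ is symmetric and the columns of $A$ lie in $\mathbb V$. We claim that
$$Q(A)^{1/2}\le|[T]|,\qquad\|S\|_F\le3\sqrt{\kappa\tau}\,|[T]|.\tag{7}$$
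The first inequality follows from $(I-P_v)T_v=(I-P_v)A_v\bar U_v^T$ and (C1). For the second, choose $v$ with $\|T_v\|_F^2\le|[T]|^2/m\le\tau|[T]|^2$. Then use
$$\|S\|_F\le\|\bar U_vS\bar U_v^T\|_F\le\|T_v\|_F+2\sqrt{\kappa\tau Q(A)}.$$

Now fix any $v$. When $A$ is normed by $Q(A)^{1/2}$, the map $A\mapsto\bar U_vA_v^T+A_v\bar U_v^T$ has Hilbert–Schmidt norm at most $2\sqrt{\kappa d\tau}$, by (6). The map $S\mapsto\bar U_vS\bar U_v^T$ has Hilbert–Schmidt norm at most $\kappa d$. By (7), the map $b\mapsto(\Pi b)_v$ therefore has Hilbert–Schmidt norm at most $5\sigma$.

*Step 2: the component orthogonal to $\mathbb T$.* For $b\perp\mathbb T$, define a symmetric bilinear form on $(\mathbb V,Q)$ by
$$Y_b(x,x')=\sum_vx_v^Tb_vx'_v.$$
Fix $x$ with $Q(x)=1$, and take $g_k$ from (C3). Let $R^a_v$ be the matrix whose $k$th column, for $k\in I_v$, is $(x_v-\bar U_vg_k)\,x^a(k)$.

This matrix differs from $x_v(x^a_v)^T$ by $\bar U_vA_v^T$, where the $k$th row of $A$ is $x^a(k)g_k^T$. Since $b_v$ is symmetric and $b\perp\mathbb T$, we obtain from (6) and (C3)
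$$Y_b(x,x^a)=\sum_v\langle b_v,R_v^a\rangle,\qquad\sum_{a,v}\|R^a_v\|_F^2\le\lambda\tau.\tag{8}$$
In particular, $\|Y_b\|\le\sqrt{\lambda\tau}\,|b|$.

Let $\xi$ be a standard Gaussian vector in $\mathbb H$, and let $Y$ be the matrix of $Y_{\xi-\Pi\xi}$ in the basis $\{x^a\}$. Then (8) gives $\|\mathbb EY^2\|\le\lambda\tau$. A centered symmetric Gaussian matrix of order at most $q$ satisfies $\mathbb E\|Y\|\le(2\|\mathbb EY^2\|\log2q)^{1/2}$ [19]. Hence $\mathbb E\|Y\|\le C\sqrt{\lambda\tau\ell}$.

*Step 3: Gaussian width.* Let $\mathbb K_1=\{E\in\mathbb K:\sum_v\|E_v\|_F\le1\}$. After changing $A$, we may take the columns of $W$ in $\mathbb V$. By (5),
$$Q(W)=\sum_v\operatorname{Tr}\big((I-P_v)E_v\big)\le\sqrt d\sum_v\|E_v\|_F.\tag{9}$$
For $E\in\mathbb K_1$ and $b\in\mathbb H$, it follows that
$$\langle b,[E]\rangle=\langle\Pi b,[E]\rangle+\langle b-\Pi b,[WW^T]\rangle\le\max_v\|(\Pi b)_v\|_F+\sqrt d\,\|Y_{b-\Pi b}\|.$$
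Apply this to unit vectors $b$, and then to $b=\xi$. Steps 1 and 2, with Gaussian concentration for the maximum over $v$, give
$$\sup_{\mathbb K_1}|[E]|\le6\sigma,\qquad\mathbb E\sup_{\mathbb K_1}\langle\xi,[E]\rangle\le C\sigma\sqrt\ell.\tag{10}$$

*Step 4: symmetrization.* With independent random signs $\epsilon_v$, set
$$Z=\sup_{\mathbb K_1}\sum_v\big(\mathbb E\psi_v(E_v)-\psi_v(E_v)\big),\qquad Z'=\sup_{\mathbb K_1}\sum_v\epsilon_v\psi_v(E_v).$$
Symmetrization gives $\mathbb Ee^{tZ}\le\mathbb Ee^{2tZ'}$ for $t>0$.

Condition on the functions $\psi_v$. Replacing the signs by Gaussians costs a factor $\sqrt{\pi/2}$ in the mean of $Z'$. Since the $\psi_v$ are $1$-Lipschitz, the increments of the resulting process are dominated by those of $\langle\xi,[E]\rangle$. The Sudakov–Fernique inequality and (10) yield $\mathbb E_\epsilon Z'\le C\sigma\sqrt\ell$.

By (10), $Z'$ is a convex $6\sigma$-Lipschitz function of the signs. It is therefore sub-Gaussian about its mean, with variance proxy $C\sigma^2$ [20]. Thus
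$$\log\mathbb Ee^{tZ}\le C\sigma t\sqrt\ell+C\sigma^2t^2.$$
Taking $t=\sqrt\ell/\sigma$ shows that $Z\le C\sigma\sqrt\ell\le\theta/2$ with probability at least $1-e^{-\ell}$. The theorem follows by homogeneity. ∎

### B. Proof of Theorem 1

With $C_0$ a large absolute constant, fix
$$\ell=(\beta+5)\log n,\qquad\phi=\frac1{128\log^2n},\qquad\rho=\lceil C_0\nu^9\ell\rceil,\qquad\Delta=\lceil\rho/\phi\rceil.$$
The hypothesis of Theorem 1 makes $K$ a large multiple of $d^2\rho\Delta$. Call a loopless multigraph with at least one edge an *expander* if
$$\sum_{\text{edges }xy}\|f_x-f_y\|^2\ge\phi\sum_x\deg(x)\|f_x\|^2\quad\text{whenever}\quad\sum_x\deg(x)f_x=0.\tag{11}$$

**Definition 2.** A *core* of a graph $H$ is a structure of one of the following types. Each core has a set of vertices called its *target*.

- **Type 0.** A clique $B$ and a vertex $j\notin B$ with at least $d$ neighbors and at least one non-neighbor in $B$. The target is $B\cup\{j\}$.
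- **Type 1.** A bipartite subgraph of $H$ that is an expander, with sides $\mathcal A$ and $\mathcal J$. The degrees lie in $[\Delta,12\Delta]$ on $\mathcal A$ and are at least $\rho\Delta$ on $\mathcal J$. The target is the neighborhood, in this subgraph, of one vertex of $\mathcal A$.
- **Type 2.** A simple bipartite expander between a family $\mathcal A$ of cliques and a set $\mathcal J$ of vertices. The degrees are at least $\Delta$ on $\mathcal A$ and at least $\rho$ on $\mathcal J$. Each edge $Bj$ carries a vertex $i\in B$ adjacent to $j$ in $H$. These vertices are distinct and lie outside $\mathcal J$. The target is $B\cup\{j\}$ for one edge $Bj$.
- **Type 3.** An expander of minimum degree at least $\Delta$ on a family $\mathcal A$ of cliques. Each edge $BB'$ carries an edge $ij$ of $H$ with $i\in B$ and $j\in B'$. These edges of $H$ are pairwise disjoint. The target is $B\cup B'$ for one edge $BB'$.

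**Lemma 2.** *Every $K$-connected graph $H$ on $n$ vertices that is not complete has a core whose target is not a clique.*

*Proof.* Put $F=24d\rho$ and $L=2\cdot10^5\,dF\Delta$. We may assume that $K\ge101L$. Suppose that there is no core of type 0.

*Step 1: reduction.* If the neighbors of a vertex form a clique, delete that vertex. The remaining graph is not complete, since otherwise the deleted vertex gives a core of type 0. It has no separating set of size less than $K$, since any path through the deleted vertex can skip it. Repeating this, we may assume that $H$ has $N\le n$ vertices, that its minimum degree is at least $K$, and that no neighborhood is a clique.

As type 0 is absent, a vertex outside a maximal clique has fewer than $d$ neighbors in it. Consequently, any $d$ pairwise adjacent vertices lie in exactly one maximal clique.

*Step 2: a criterion for type 1.* Suppose that $\emptyset\ne S\subset V$ and $|V|\le2|S|$. Suppose also that each $a\in S$ has a set $N_a\subset V$ of $100L$ neighbors containing no clique with more than $L$ vertices. We show that the lemma then holds.

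Put each vertex of $V$ in $\mathcal J$ independently with probability $24\Delta/(100L)$. If $a\in S\setminus\mathcal J$ and $|N_a\cap\mathcal J|\ge12\Delta$, choose $12\Delta$ vertices of $N_a\cap\mathcal J$ uniformly. By symmetry, they form a uniformly random subset of $N_a$ of that size. The first $d$ vertices of a clique determine its maximal clique, so the probability that this subset contains a clique of size $\Delta$ is at most
$$\binom{12\Delta}{\Delta}100^{\,d-\Delta}\le33^\Delta\,100^{\,d-\Delta}\le\frac1{10}.$$

Let $\mathcal A$ be the set of $a$ for which a subset was chosen and contains no such clique. Each $a\in S$ belongs to $\mathcal A$ with probability at least $1/2$. Thus $\mathbb E(3|\mathcal A|-\rho|\mathcal J|)>0$, and for some outcome
$$12\Delta|\mathcal A|>3(\Delta|\mathcal A|+\rho\Delta|\mathcal J|).$$
Apply Lemma 5 of the Appendix to the chosen edges, with weights $\Delta$ on $\mathcal A$ and $\rho\Delta$ on $\mathcal J$. This gives a core of type 1. Its target has at least $\Delta$ vertices, so it is not a clique.

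*Step 3: counting large cliques.* Call a maximal clique *large* if it has at least $L$ vertices, and let $b$ be the number of large cliques. Suppose that $bL\ge800N$, and select $L$ vertices in each large clique.

Repeatedly discard a clique with fewer than $L/2$ selected vertices left, or a vertex selected in fewer than $400$ of the remaining cliques. This removes fewer than $bL/2+400N\le bL$ incidences, so a nonempty vertex set $V$ remains.

For $a\in V$, take $400$ remaining cliques through $a$. From each, take $L/4$ vertices of $V$ that lie in none of the other $399$. This is possible because two maximal cliques share fewer than $d$ vertices. A clique in the resulting set $N_a$ either lies in one of the $400$ cliques or meets each in fewer than $d$ vertices. So it has at most $L$ vertices, and Step 2 applies with $S=V$. We may therefore assume that $b<800N/L$.

*Step 4: edges leaving large cliques.* Let $S$ be the set of vertices that lie in no large clique. For each $i\notin S$, fix a large clique $B(i)\ni i$. A *bar* from $i$ to $j$ is an edge $ij$ with $i\notin S$ and $j\notin B(i)$. By Step 1, a bar starts at every $i\notin S$.

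As long as some vertex is the end of at least $F$ bars with unmarked starts, select all those bars and mark their starts. Let $T$ be the final set of marked vertices. There are $|T|$ selected bars, and they have at most $|T|/F$ distinct ends. Put $N_0=N/(8F)$. By the choice of $L$, we have $3b\Delta\le N_0/(8d)$.

*Case 1: $|T|\ge N_0$.* A random coloring shows that the vertices can be colored so that at least $|T|/4$ selected bars have a red start and a blue end. Each pair $(B(i),j)$ arises from fewer than $d$ bars. We obtain a simple bipartite graph between large cliques and blue ends, with at least $|T|/(4d)$ edges. Since
$$3(b\Delta+\rho|T|/F)\le|T|/(4d),$$
Lemma 5 gives a core of type 2.

*Case 2: $|T|<N_0\le|S|$.* Every edge between a vertex outside $S$ and a vertex $a\in S$ is a bar ending at $a$. Hence $a$ has at least $K-F\ge100L$ neighbors in $S\cup T$. They contain no clique of size $L$, so Step 2 applies with $V=S\cup T$.

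*Case 3: $|T|,|S|<N_0$.* Choose one bar from each of the at least $N/2$ vertices outside $S\cup T$. These bars have at least $N/(2F)=4N_0$ distinct ends, and at least $3N_0$ of the ends lie outside $S$. Keep one bar for each such end. Each kept bar meets at most two others, so at least $N_0$ of them are pairwise disjoint. Regard the bar $ij$ as an edge between $B(i)$ and $B(j)\ne B(i)$. Since $N_0\ge3b\Delta$, Lemma 5 gives a core of type 3.

In Cases 1 and 3 the target properly contains a maximal clique, so it is not a clique. ∎

The next lemma supplies (C2) and (C3) for cores of types 1 and 2. It says that affine functions which nearly agree at shared random points have nearly equal coefficients. For $x\in\mathbb R^{\mathcal J}$ and $f=(f_a)\in(\mathbb R^d)^{\mathcal A}$, let $\bar f_j$ be the average of $f_a$ over the neighbors of $j$ in the core. Put
$$\mathcal R(x,f)=\sum_{\text{edges }aj}(x_j-u_j^Tf_a)^2,\qquad\mathcal D(f)=\sum_{\text{edges }aj}\|f_a-\bar f_j\|^2.$$

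**Lemma 3.** *Consider a core of type 1 or 2. With probability at least $1-n^2e^{-\ell}$ over the points in $\mathcal J$, the following hold for all $x$, all $j\in\mathcal J$, and all $f$ with $\sum_a\deg(a)f_a=0$:*
$$\rho\sum_a\|f_a\|^2\le\mathcal D(f)\le2\mathcal R(x,f),\qquad\deg(j)\,x_j^2\le3\mathcal R(x,f).$$

*Proof.* The function equal to $f_a$ on $\mathcal A$ and to $\bar f_j$ on $\mathcal J$ has degree-weighted sum zero. So the first inequality follows from (11) and $\phi\Delta\ge\rho$.

Minimizing over $x$ gives $\mathcal R(x,f)\ge\sum_jX_j(f)$, where
$$X_j(f)=\sum_{a\sim j}\big(u_j^T(f_a-\bar f_j)\big)^2.$$
These forms are independent and positive semidefinite, and their expectations sum to $\mathcal D$. The core has no multiple edges, so $X_j(f)\le\nu\sum_a\|f_a\|^2\le(\nu/\rho)\mathcal D(f)$. The matrix Chernoff bound [19], in dimension at most $n^2$, shows that $\sum_jX_j\ge\mathcal D/2$ except with probability $n^2e^{-\rho/(8\nu)}$.

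Finally,
$$\deg(j)x_j^2\le2\mathcal R+2\nu\sum_a\|f_a\|^2\le(2+4\nu/\rho)\mathcal R\le3\mathcal R.\qquad∎$$

**Lemma 4.** *Fix a core of $H$. With probability at least $1-n^{-\beta-2}$, every admissible matrix that vanishes on the edges of $H$ vanishes on all pairs in the target.*

*Proof.* Let $E$ be such a matrix.

*Type 0.* By Lemma 1, $E_{Bj}=U_Bf$ for some $f$. This vector has $d$ zero entries, so $f=0$.

*Type 1.* Let $I_a\subset\mathcal J$ be the neighborhood of $a\in\mathcal A$, and put $\Gamma_a=U_{I_a}^TU_{I_a}/|I_a|$. Except with probability $ne^{-\ell}$, the bounded differences inequality gives, for all $a$,
$$\|\Gamma_a-I\|_F\le\nu(1+\sqrt{2\ell})/\sqrt\Delta\le1/(8\nu).$$
Condition on points in $\mathcal J$ for which this bound and Lemma 3 hold.

We apply Theorem 2 with $\bar U=U_{\mathcal J}$. For $x\in\mathbb R^{\mathcal J}$, let $f_a$ minimize $\|x_{I_a}-U_{I_a}f_a\|$. Then $Q(x)=\mathcal R(x,f)$. The subspace $\mathbb V=\{x:\sum_a\deg(a)f_a=0\}$ is complementary to the range of $\bar U$.

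Condition (C1) holds with $\kappa=48$. By Lemma 3, (C2) holds with $\tau=36/\rho$. With $g_j=\bar f_j$, the left side of (C3) is at most $Q(x)+2\mathcal D(f)$, so we can take $\lambda=5$.

Let $\mathbb K$ be the cone of admissible matrices on $\mathcal J$. Their blocks have trace zero and $P_a$ has rank $d$, which gives (5). For a symmetric matrix $Y$ indexed by $I_a$, define
$$\psi_a(Y)=\max\{-x^TYx:\ \|x\|\le1,\ U_{I_a}^Tx\in\operatorname{span}(u_a)\}.\tag{12}$$
These functions are independent and $1$-Lipschitz. Lemma 6 of the Appendix gives $\theta=c\nu^{-7/2}$. Since $\sigma^2\le C\nu^2/\rho$, Theorem 2 applies.

If $U_{I_a}^Tx=tu_a$, then $x-te_a$ is orthogonal to the columns of $U$. Row $a$ of $E$ vanishes on $I_a\cup\{a\}$, so
$$x^TE_{I_aI_a}x=(x-te_a)^TE(x-te_a)\ge0.\tag{13}$$
Thus $\psi_a(E_{I_aI_a})=0$ for every $a$, and Theorem 2 gives $E_{I_aI_a}=0$.

*Coordinates for types 2 and 3.* Every clique $B\in\mathcal A$ has at least $\Delta$ vertices. By Lemma 1, $A_B=U_B\bar A_B$ and $W_B=U_B\bar W_B$ for matrices $\bar A_B,\bar W_B$ with $d$ rows.

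Assign $d$ coordinates to each $B\in\mathcal A$, with blocks $\bar U_B=I$, $\bar A_B$ and $\bar W_B$. In type 2, also assign one coordinate to each $j\in\mathcal J$, with the $j$th rows of $U$, $A$ and $W$. The matrix $\bar E=\bar U\bar A^T+\bar A\bar U^T+\bar W\bar W^T$ satisfies
$$E_{BB'}=U_B\bar E_{BB'}U_{B'}^T,\qquad E_{Bj}=U_B\bar E_{Bj},\qquad E_{jj'}=\bar E_{jj'}.\tag{14}$$
In particular, $\bar E_{BB}=0$ and $\bar E_{jj}=0$.

For an edge $v$ of the core, let $I_v$ consist of the coordinates of its two ends. Let $\mathbb K$ be the cone of all matrices of the form in Theorem 2. Condition (5) is automatic, since $I-P_v$ has rank at most $d$. Let $\mathbb V$ be given by $\sum_B\deg(B)f_B=0$, where $f_B\in\mathbb R^d$ is the block of coordinates of $B$.

*Type 2.* Condition on points in $\mathcal J$ for which Lemma 3 holds. Here
$$Q(x,f)=\sum_{\text{edges }Bj}\frac{(x_j-u_j^Tf_B)^2}{1+\|u_j\|^2}\ge\frac{\mathcal R(x,f)}{2\nu}.$$
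We can take $\kappa=2\nu$ and, by Lemma 3, $\tau=12\nu^2/\rho$. In (C3), use $f_B$ for the coordinates of $B$ and $\bar f_j$ for the coordinate $j$. By convexity, the left side is at most $\mathcal R+\mathcal D\le3\mathcal R$, so $\lambda=6\nu$ suffices.

For the edge $v=Bj$ carrying $i$, put
$$\psi_v\begin{pmatrix}S&z\\z^T&s\end{pmatrix}=\tfrac13\Big(\|S\|_F+|s|+|u_i^Tz|/\sqrt\nu\Big).$$
These functions are independent, because the carried vertices are distinct and lie outside $\mathcal J$. From $\mathbb E(u_i^Tz)^2=\|z\|^2$ and $|u_i^Tz|\le\sqrt\nu\|z\|$ we get $\mathbb E|u_i^Tz|\ge\|z\|/\sqrt\nu$. So $\theta=1/(6\nu)$ suffices.

Since $\sigma^2\le C\nu^7/\rho$, Theorem 2 applies. By (14), $\psi_v(\bar E_v)=0$ for all $v$. Therefore $E_{Bj}=0$ for every edge $Bj$.

*Type 3.* Here $Q(f)=\frac12\sum_{\text{edges }BB'}\|f_B-f_{B'}\|^2$. We can take $\kappa=1$ and, by (11), $\tau=4d/\rho$. Using $f_B$ for the coordinates of $B$ in (C3) gives $\lambda=2$.

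For the edge $v=BB'$ carrying $ij$, put
$$\psi_v\begin{pmatrix}S&Z\\Z^T&S'\end{pmatrix}=\tfrac13\Big(\|S\|_F+\|S'\|_F+|u_i^TZu_j|/\nu\Big).$$
These functions are independent, because the carried edges are disjoint. As before, $\mathbb E|u_i^TZu_j|\ge\|Z\|_F/\nu$, so $\theta=1/(6\nu^2)$ suffices. Since $\sigma^2\le C\nu^3/\rho$, Theorem 2 and (14) give $E_{BB'}=0$ for every edge $BB'$.

In all cases $m+q\le n^3$, and the failure probability is at most $(n^2+n+1)e^{-\ell}\le n^{-\beta-2}$. ∎

We can now prove Theorem 1. Put $H_0=G$. If $H_t$ is not complete, take a core from Lemma 2 and add all pairs in its target to obtain $H_{t+1}$. This sequence does not depend on the points, and it reaches the complete graph in fewer than $n^2$ steps.

With probability at least $1-n^{-\beta}$, the conclusion of Lemma 4 holds at every step. By induction, an admissible matrix that vanishes on $G$ then vanishes on every $H_t$, and so it is zero. ∎

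*Proof of Corollary 1.* Write the law of each point as a mixture that gives weight $\alpha$ to $\mu$. Let $S$ be the set of indices at which this component is used. The vertex sampling theorem of [21] states that if $K\alpha^2\ge C\log n$, then with high probability $S$ induces a $cK\alpha^2$-connected graph. With high probability, every vertex also has at least $d$ neighbors in $S$.

Let $E$ be admissible and vanish on $\Omega$. Theorem 1, applied conditionally on $S$, gives $E_{SS}=0$. The remaining vertices are added one at a time by the argument for type 0, using $d$ neighbors in $S$. ∎

### C. Noisy EDG Completion

Let $\varsigma$ be the minimum of $1$ and the smallest singular values of all $d\times d$ submatrices of $U$.

**Theorem 3.** *Under the assumptions of Theorem 1, with probability at least $1-n^{-\beta}$, every $X\in\mathbb S_+$ satisfies*
$$\|X-M\|_F\le(n/\varsigma)^{Cn^2}\max_{ij\in\Omega}|\langle X-M,w_{ij}\rangle|.$$

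The constant is large. What matters for the algorithm is that the bound is linear and that the logarithm of the constant is polynomial.

*Proof.* Write $a\lesssim b$ for $a\le(n/\varsigma)^Cb$, and note that $\nu\le K\le n$. We work on the event used in the proof of Theorem 1. Let $E$ be admissible, with $|E_{ij}|\le\varepsilon$ on the edges of $H_t$. It suffices to show that $|E_{ij}|\lesssim\varepsilon$ on the next target, since there are fewer than $n^2$ steps.

For type 1, the identity in (13) holds up to an error $\lesssim\varepsilon$. Hence $\psi_a(E_{I_aI_a})\lesssim\varepsilon$, and Theorem 2 gives the claim.

For the other types, restrict $E$ to the vertices that occur in the core, including all vertices of its cliques. Let $h$ be the Frobenius norm of the restriction, and put $\delta=\varepsilon+\sqrt{\varepsilon h}$. The explicit matrices in (3) satisfy $\|A\|_F\lesssim h$ and $\|W\|_F^2\lesssim h$. By (4), for each clique $B$ of the core,
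$$\|P'W_B\|_F^2\lesssim\varepsilon,\qquad\|P'A_B\|_F\lesssim\delta.$$
Define $\bar A_B$ and $\bar W_B$ by least squares. Then (14) holds up to errors $\lesssim\delta$.

In type 0, the vector $E_{Bj}$ is within $\lesssim\delta$ of the range of $U_B$, and $d$ of its entries are at most $\varepsilon$ in absolute value. So $h\lesssim\delta$.

In types 2 and 3, we have $\psi_v(\bar E_v)\lesssim\delta$, and Theorem 2 gives $\sum_v\|\bar E_v\|_F\lesssim\delta$. Write $\bar E=T+W_0W_0^T$, with $T$ as in (7) and the columns of $W_0$ in $\mathbb V$. Then (9) and (C2) give $\|W_0\|_F^2\lesssim\delta$. It follows that $|[T]|\lesssim\delta$, and (7) and (C2) give $\|T\|_F\lesssim\delta$. By (14), again $h\lesssim\delta$.

Finally, $h\lesssim\varepsilon+\sqrt{\varepsilon h}$ implies $h\lesssim\varepsilon$. ∎

## IV. Reconstruction Algorithm

**Corollary 2.** *Fix $\beta\ge1$ and a measure $\mu$ with bounded density and bounded support. Let $G$ be as in Theorem 1. With probability at least $1-2n^{-\beta}$, the matrix $M$ can be computed to accuracy $\delta$ in time polynomial in $n$ and $\log(1/\delta)$. The algorithm reads $O(n^2\log n+\log(1/\delta))$ bits of each observed squared distance.*

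*Proof.* The vector $u$ lies within distance $t$ of a given hyperplane through the origin with probability $O_\mu(t)$. A union bound over $d$-tuples gives $\varsigma\ge n^{-O_{\mu,\beta}(1)}$ with probability at least $1-n^{-\beta}$.

Since $G$ is connected, $\operatorname{Tr}M\le n^3\max_\Omega D_{ij}$. Let $\hat D_{ij}$ be the rounded data. Minimize the convex function $\max_\Omega|\langle X,w_{ij}\rangle-\hat D_{ij}|$ over
$$\{X\in\mathbb S_+:\operatorname{Tr}X\le n^3(1+\max_\Omega\hat D_{ij})\}.$$
The ellipsoid method does this to additive error $\delta n^{-O(n^2)}$ in polynomial time [22]. By Theorem 3, the output is within $\delta$ of $M$. ∎

Classical multidimensional scaling then gives the points, up to a rigid motion.

## V. A Lower Bound

**Theorem 4.** *Let $\mu$ have a density and bounded support. There is $c_\mu>0$ and a sequence of $\lfloor c_\mu\log n\rfloor$-connected graphs on $n$ vertices for which, with probability tending to one, $M$ is not a solution of (1).*

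*Proof.* Put $K=\lfloor c_\mu\log n\rfloor$. Take $\lfloor n/(3K)\rfloor$ disjoint complete bipartite graphs with $K$ vertices on each side, and let the remaining vertices form a clique. Join the left side of each copy, by a perfect matching, to its own set of $K$ clique vertices. This graph is $K$-connected.

Choose a Lebesgue density point $b\ne\bar p$ of the support of $\mu$. Close to it there is another point $a$ of the support with $(a-b)^T(\bar p-b)\le-2\|a-b\|^2$. Normalize so that $b=0$ and $\|a\|=1$. Then $a^T\bar p\le-2$.

Fix a small $\eta>0$. Call a copy *special* if its left points are within $\eta$ of $a$, while its right points and its matched clique points are within $\eta$ of $0$. The copies are special independently, each with probability $e^{-O(K)}$. If $c_\mu$ is small, a special copy exists with probability tending to one.

Fix one special copy, with left vertices $l$ and right vertices $k$. Let $i$ range over all other vertices. Define points in $\mathbb R^r\times\mathbb R^2\times\mathbb R$ by
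$$z_l=(p_l/2,\ t_l\omega_l,\ 0),\qquad z_k=(2p_k,\ 0,\ s_k),\qquad z_i=(p_i,\ e_1,\ 0),$$
where $t_l^2=\frac34\|p_l\|^2-\frac14$, $s_k^2=\frac14-3\|p_k\|^2$, and $\omega_l$ is a unit vector. Then $\|z_l-z_k\|=\|p_l-p_k\|$.

The matching edge at $l$ keeps its length if $\|t_l\omega_l-e_1\|^2$ equals a prescribed number $\frac34+O(\eta)$. Since $t_l^2=\frac12+O(\eta)$, a suitable $\omega_l$ exists. The centered Gram matrix $X$ of the new points is therefore feasible.

For a centered Gram matrix, $n\operatorname{Tr}X$ is the sum of the squared distances over all pairs. The squared distance between $l$ and $i$ has changed by $a^Tp_i+O(\eta)$. The one between $k$ and $i$ has changed by $\frac54+O(\eta)$. By the law of large numbers,
$$\operatorname{Tr}X-\operatorname{Tr}M=K\big(a^T\bar p+\tfrac54+O(\eta)+o(1)\big)<0.\qquad∎$$

## VI. Conclusion

For random points, the semidefinite program for the EDG problem needs no randomness in the set of observed pairs. Connectivity of order $\log^4n$ guarantees exact reconstruction, which can be computed to any accuracy in polynomial time. Connectivity of order $\log n$ is necessary for the program, although a constant suffices for uniqueness in $\mathbb R^r$ [11]. We expect $\log n$ to be the true order, but we have not proved it. The dependence on $\nu$ has not been optimized, and the best constant in Theorem 3 remains to be determined.

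## Appendix

**Lemma 5.** *Consider a nonempty loopless multigraph with vertex weights $t_x>0$, whose number of edges lies between $3\sum_xt_x$ and $n^2$. It has an induced subgraph that is an expander and in which $\deg(x)\ge t_x$ for every vertex $x$.*

*Proof.* For a vertex set $S$, let $e(S)$ be the number of edges it induces and $t(S)$ its total weight. Put $\eta=1/(2\log n)$, and choose a nonempty $S$ that maximizes $e(S)^{1-\eta}/t(S)$. Since $(n^2)^\eta<3$, comparison with the whole graph gives $e(S)\ge t(S)$. For every $A\subset S$,
$$\big(e(A)/e(S)\big)^{1-\eta}\le t(A)/t(S).\tag{15}$$
Taking $A=S\setminus\{x\}$ yields $\deg(x)\ge t_x\,e(S)/t(S)\ge t_x$.

Now partition $S$ into nonempty sets $A,A'$ with $e(A)\le e(A')$. Then $e(A)/e(S)\le1/2$. Adding (15) for $A$ and for $A'$ gives $2^\eta e(A)+e(A')\le e(S)$. So at least $(2^\eta-1)e(A)$ edges cross the partition, and the conductance is at least $\eta/4$. Cheeger's inequality bounds the spectral gap below by half the square of the conductance, which is at least $\eta^2/32=\phi$. This is (11). ∎

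**Lemma 6.** *Let $U_0\in\mathbb R^{s\times d}$, and suppose that $\Gamma=U_0^TU_0/s$ satisfies $\|\Gamma-I\|_F\le1/(8\nu)$. Let $P$ project onto the range of $U_0$. Define $\psi$ as in (12), from $U_0$ and the vector $u$ of a point drawn from $\mu$. If $\operatorname{Tr}Y=0$ and $(I-P)Y(I-P)\succeq0$, then*
$$\mathbb E\psi(Y)\ge c\nu^{-7/2}\|Y\|_F.$$

*Proof.* The matrix $O=U_0(s\Gamma)^{-1/2}$ has orthonormal columns. Put
$$S=O^TYO,\qquad T=(I-P)YO,\qquad Z=(I-P)Y(I-P).$$
Then $\operatorname{Tr}S=-\operatorname{Tr}Z\le0$, and $\|Z\|_F\le\operatorname{Tr}Z\le\sqrt d\|S\|_F$.

Let $y=\Gamma^{-1/2}u$, so that $\|y\|^2\le2\nu$ and $\mathbb Eyy^T=\Gamma^{-1}$. The subspace in (12) is spanned by $Oy$ and the range of $I-P$. By (2) and the assumption on $\Gamma$,
$$\mathbb E|y^TSy|\ge\frac{\|S\|_F}{2\nu},\qquad\mathbb E\,y^TSy\le\langle S,\Gamma^{-1}-I\rangle\le\frac{\|S\|_F}{4\nu}.$$
The negative part of $y^TSy$ thus has mean at least $\|S\|_F/(8\nu)$. Testing (12) with $x=0$ and $x=Oy/\|y\|$ gives
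$$\mathbb E\psi(Y)\ge\|S\|_F/(16\nu^2).$$

Next, test with $x=(Oy/\|y\|-Ty/\|Ty\|)/\sqrt2$. This gives
$$\psi(Y)\ge\|Ty\|/\|y\|-\sqrt d\,\|S\|_F,$$
an inequality that is trivial when $Ty=0$. Since $\|Ty\|\le\|T\|_F\|y\|$, for $T\neq0$ we have
$$\mathbb E\frac{\|Ty\|}{\|y\|}\ge\frac{\mathbb E\|Ty\|^2}{2\nu\|T\|_F}\ge\frac{\|T\|_F}{4\nu}.$$
Combining these bounds with $d\le\nu$ yields
$$\|Y\|_F\le\|S\|_F+2\|T\|_F+\|Z\|_F\le C\nu^{7/2}\,\mathbb E\psi(Y).\qquad∎$$
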